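\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\Fro}{\mathrm{Fro}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Cov}{Cov}

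\title{Weak synchronisation for McKean--Vlasov SDEs\\ by a nearest-neighbour argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the transfer principle of Gess, Gvalani and Hu, which carries weak synchronisation from a frozen diffusion to a McKean--Vlasov SDE. The particle is compared with its nearest neighbour among finitely many independent tracers. This gives a single inequality, in which three limits are taken in turn. No covering or approximation of the attractor is needed, and attraction is obtained without compactness. Brief proofs of the accompanying results on reachability, two-point mixing and ensemble Kalman sampling are included.
\end{abstract}

\tableofcontents

\section{Introduction}

A random dynamical system (RDS) synchronises weakly if one random point attracts, in probability, the trajectory of every deterministic initial condition. Gess, Gvalani and Hu \cite{GGH26} studied this property for the McKean--Vlasov system
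\begin{equation}\label{eq:MV}
\begin{aligned}
\dd Y_t&=b(Y_t,\mu_t)\,\dd t+\sigma(Y_t,\mu_t)\,\dd W_t, & Y_0&=y\in\RR^d,\\
\partial_t\mu_t&=-\nabla\cdot\big(b(\cdot,\mu_t)\mu_t\big)+\tfrac12D^2:\big(\sigma\sigma^T(\cdot,\mu_t)\mu_t\big), & \mu_0&=\mu\in\cP_2(\RR^d).
\end{aligned}
\end{equation}
When $\mu_t$ tends to an equilibrium $\mu^\infty$, it is natural to compare \eqref{eq:MV} with the frozen SDE
\begin{equation}\label{eq:frozen}
\dd Y^\infty_t=b(Y^\infty_t,\mu^\infty)\,\dd t+\sigma(Y^\infty_t,\mu^\infty)\,\dd W_t .
\end{equation}
Their main result is a transfer principle \cite[Theorem 4.4]{GGH26}. Let $\mu^\Fro_\omega$ be the statistical equilibrium of \eqref{eq:frozen}, and suppose its support is compact. Then $\supp(\mu^\Fro_\omega)\times\{\mu^\infty\}$ is a weak point attractor for all initial data from which \eqref{eq:MV} converges to equilibrium in law. The purpose of this paper is to give a simpler proof of this result, which appears below as Theorem~\ref{thm:main}.

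\paragraph{The difficulty.}
Write $A$ for the candidate attractor. A particle started at time $-t$ is almost in equilibrium at time $-n$ if $t\gg n$. A particle started in equilibrium at time $-n$, independently of the noise, is close to $A$ at time $0$ if $n$ is large. These two facts cannot simply be combined, because the first particle and $A$ both depend on the noise before time $-n$.

The proof in \cite{GGH26} therefore constructs a substitute for $A$ that depends only on the noise in $[-n,0]$. It covers $A$ by a random finite family of balls, bounds their masses from below, and collects the balls that carry enough mass under the approximate equilibrium. It then shows that this set lies, with high probability, between $A$ and a neighbourhood of $A$.

\paragraph{The nearest-neighbour argument.}
We instead release $k$ independent tracers in equilibrium at time $-n$. The distance from the particle to $A$ is at most its distance to the nearest tracer plus the distances from the tracers to $A$. The first term does not involve $A$ and the second does not involve the particle, so the dependence just described never has to be controlled. As $t\to\infty$, the particle becomes one more tracer. As $n\to\infty$, the tracers become a sample from the statistical equilibrium. As $k\to\infty$, each point of such a sample acquires a close neighbour. This is the whole proof; see Theorem~\ref{thm:attraction}.

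\subsection{Overview of the existing literature}

\paragraph{Literature on point attractors.}
Statistical equilibria were studied by Le Jan \cite{LeJ87}, Baxendale \cite{Bax91} and Crauel \cite{Cra91}. Kuksin and Shirikyan \cite{KS04} identified their support as the minimal weak point attractor of a mixing system with a compact random attracting set. Their approach is to extend mixing to test functions that depend on the past of the noise. Flandoli, Gess and Scheutzow \cite[Proposition 2.20]{FGS17} needed only compactness of the support, and the proof in \cite{GGH26} follows their covering scheme.

Thus, for continuous RDS with compactly supported equilibrium, the statement of Theorem~\ref{thm:attraction} is known; the contribution here is its proof. Cutting the trajectory at time $-n$ and applying mixing to the earlier part is common to \cite{KS04,FGS17,GGH26}, and we keep that step. The convergence of nearest neighbours in an independent sample is an elementary observation of Cover and Hart \cite{CH67}. We are not aware of an earlier use of it for random attractors.

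\paragraph{Literature on synchronisation and McKean--Vlasov SDEs.}
Criteria that combine local stability with reachability for the two-point motion appear in \cite{Bax91,FGS17,New15,GGH26}. The averaged product measure that we use in Theorem~\ref{thm:criterion} is a standard tool there, see \cite{Bax91,New15}. The RDS for \eqref{eq:MV} was constructed in \cite{GGH25}. The transfer principle and the companion statements of Section~\ref{sec:MV} are due to \cite{GGH26}, as is the idea of asymptotic autonomy behind Proposition~\ref{prop:E0}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation and states three classical facts. Section~\ref{sec:RDS} contains the nearest-neighbour argument and a criterion for synchronisation, and Section~\ref{sec:MV} treats McKean--Vlasov systems. The proof of the transfer principle consists of Theorem~\ref{thm:attraction} and the short deduction of Theorem~\ref{thm:main}; the remaining results are complements. The Lyapunov-exponent and H\"ormander conditions of \cite[Section 3]{GGH26} are not revisited.

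\section{Preliminaries}\label{sec:prelim}

Let $(E,\dist)$ be a separable metric space with open balls $B(z,r)$. Convergence of probability measures means weak convergence, except on $\cP_2(\RR^d)$, which carries the Wasserstein distance $\cW_2$. The image of a measure $\nu$ under a map $f$ is written $f\nu$.

Let $(\Omega,\cF,\PP,(\theta_t)_{t\in\RR})$ be a metric dynamical system with $\sigma$-algebras $\cF_{s,t}$ that increase with the interval $[s,t]$, are independent over non-overlapping intervals, and satisfy $\theta_r^{-1}\cF_{s,t}=\cF_{s+r,t+r}$. A \emph{white-noise RDS} is a measurable cocycle $\varphi$ on $E$ such that $\varphi(t,\cdot,\cdot)$ is $\cF_{0,t}\otimes\mathcal B(E)$-measurable. It is \emph{continuous} if every map $\varphi(t,\omega,\cdot)$ is continuous. We write
\[
P_t(x,\cdot):=\Law\big(\varphi(t,\cdot,x)\big),\qquad \Phi_t:=\varphi(t,\theta_{-t}\omega,\cdot).
\]
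The RDS is \emph{strongly mixing} with respect to an invariant probability measure $\rho$ of $(P_t)$ if $P_t(x,\cdot)\to\rho$ for every $x$.

\begin{definition}
Let $M\subseteq E$. A random compact set $A(\omega)\subseteq E$ is a \emph{weak point attractor for $M$} if $\varphi(t,\omega,A(\omega))=A(\theta_t\omega)$ a.s.\ for each $t\ge0$, and $\dist(\Phi_tx,A)\to0$ in probability for each $x\in M$. If there is such an $A$ that is a.s.\ a singleton, we speak of \emph{conditional weak synchronisation on $M$}, or of \emph{weak synchronisation} when $M=E$.
\end{definition}

We use the following classical facts.
\begin{enumerate}
\item[(F1)] If $\nu_j\to\nu$ and $h$ is bounded, measurable and continuous at $\nu$-a.e.\ point, then $\int h\,\dd\nu_j\to\int h\,\dd\nu$ \cite[Theorem 2.7]{Bil99}.
\item[(F2)] If $\nu_j\to\nu$ and $\nu_j'\to\nu'$, then $\nu_j\otimes\nu_j'\to\nu\otimes\nu'$ \cite[Theorem 2.8]{Bil99}.
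\item[(F3)] Let $E$ be Polish, $\varphi$ continuous and $\rho$ invariant for $(P_t)$. Then $\Phi_n\rho$ converges a.s.\ to a random probability measure $\pi_\omega$, the \emph{statistical equilibrium}. It is measurable with respect to the noise before time $0$, and $\varphi(t,\omega,\cdot)\pi_\omega=\pi_{\theta_t\omega}$ a.s.\ for each $t\geq 0$ \cite{Cra91}.
\end{enumerate}
Fact (F3) is the martingale construction that defines the object in the transfer principle. The support of any random probability measure $\pi$ is a random closed set, because
\[
\{\dist(z,\supp\pi)<r\}=\{\pi(B(z,r))>0\}.
\]
By separability, $\pi(\supp\pi)=1$.

\section{Weak synchronisation at the level of RDS}\label{sec:RDS}

\subsection{Attraction by the statistical equilibrium}

\begin{theorem}\label{thm:attraction}
Let $\varphi$ be a white-noise RDS on $E$ and $\rho$ a probability measure on $E$. Assume that
\begin{enumerate}
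\item[\upshape(i)] $\pi_n:=\Phi_n\rho$ converges a.s.\ to a random probability measure $\pi$;
\item[\upshape(ii)] for each $n\in\NN$, the map $z\mapsto\varphi(n,\cdot,z)$ is continuous in probability at $\rho$-a.e.\ point.
\end{enumerate}
Set $A:=\supp\pi$. If $P_t(x,\cdot)\to\rho$, then $\dist(\Phi_tx,A)\to0$ in probability as $t\to\infty$.
\end{theorem}

\begin{proof}
Replacing $\dist$ by $\dist\wedge1$, we may assume $\dist\le1$. Let
\[
D_k(z,\nu):=\int_{E^k}\min_{1\le i\le k}\dist(z,z_i)\,\nu(\dd z_1)\cdots\nu(\dd z_k)
\]
be the mean distance from $z$ to the nearest of $k$ independent samples of $\nu$. It is $1$-Lipschitz in $z$. By the triangle inequality,
\[
\dist(z,A)\le\min_{i}\dist(z,z_i)+\sum_{i=1}^k\dist(z_i,A).
\]
Take $z=\Phi_tx$, integrate each $z_i$ against $\pi_n$, and take expectations:
\begin{equation}\label{eq:key}
\EE\dist(\Phi_tx,A)\le\EE D_k(\Phi_tx,\pi_n)+k\,\EE\int\dist(z,A)\,\pi_n(\dd z).
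\end{equation}
We pass to the limit on the right-hand side in $t$, then in $n$, then in $k$.

\smallskip\noindent\emph{The limit $t\to\infty$.}
By the cocycle property, $\Phi_tx=\Phi_n\xi$ with $\xi:=\varphi(t-n,\theta_{-t}\omega,x)$. The point $\xi$ has law $P_{t-n}(x,\cdot)$ and is independent of $\cF_{-n,0}$, while $\Phi_n$ and $\pi_n$ are $\cF_{-n,0}$-measurable. The bounded function $h(z):=\EE D_k(\Phi_nz,\pi_n)$ is continuous at $\rho$-a.e.\ point by (ii). Hence, by (F1),
\begin{equation}\label{eq:tlimit}
\EE D_k(\Phi_tx,\pi_n)=P_{t-n}h(x)\longrightarrow\int h\,\dd\rho=\EE\int D_k(z,\pi_n)\,\pi_n(\dd z).
\end{equation}

\noindent\emph{The limit $n\to\infty$.}
The last integral is that of the bounded continuous function $\min_{1\le i\le k}\dist(z_0,z_i)$ against $\pi_n^{\otimes(k+1)}$, and $\pi_n^{\otimes(k+1)}\to\pi^{\otimes(k+1)}$ a.s.\ by (F2). Likewise, $\int\dist(z,A)\,\pi_n(\dd z)\to\int\dist(z,A)\,\pi(\dd z)=0$ a.s. By bounded convergence, \eqref{eq:key} and \eqref{eq:tlimit} give
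\begin{equation}\label{eq:nlimit}
\limsup_{t\to\infty}\EE\dist(\Phi_tx,A)\le\EE\int D_k(z,\pi)\,\pi(\dd z).
\end{equation}

\noindent\emph{The limit $k\to\infty$.}
For $z\in A$ and $r>0$ we have $\pi(B(z,r))>0$ and
\[
D_k(z,\pi)\le r+\big(1-\pi(B(z,r))\big)^k .
\]
So $D_k(z,\pi)\to0$ on $A$. By bounded convergence, the right-hand side of \eqref{eq:nlimit} tends to $0$.
\end{proof}

\subsection{A criterion for weak synchronisation}

The next result contains \cite[Theorem 3.3]{GGH26}. It can be used to show that the frozen SDE synchronises. The proof does not need to show first that the attractor is finite.

\begin{theorem}\label{thm:criterion}
Let $\varphi$ be a continuous white-noise RDS on a Polish space, with continuous trajectories, which is strongly mixing with respect to $\rho$. Assume that there is an open set $U$ with the following properties.
\begin{enumerate}
\item[\upshape(i)] There are times $t_n\uparrow\infty$ and an event $G$ with $\PP(G)>0$ such that, for all $x,y\in U$, $\mathbf 1_G\dist(\varphi(t_n,\cdot,x),\varphi(t_n,\cdot,y))\to0$ in probability.
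\item[\upshape(ii)] For all $x,y\in E$, with positive probability there is a time $t$ at which $\varphi(t,\cdot,x)$ and $\varphi(t,\cdot,y)$ both lie in $U$.
\end{enumerate}
Then $\pi_\omega$ is a.s.\ a Dirac mass, and weak synchronisation occurs with attractor $\supp\pi_\omega$.
\end{theorem}

\begin{proof}
By (F3) and the independence of past and future, $\EE[\pi\otimes\pi]$ is invariant for the two-point semigroup $P^{(2)}_t$. Let $\lambda$ be its restriction to the complement of the diagonal $\Delta$. No trajectory leaves $\Delta$, so $\lambda P_t^{(2)}$ and $\lambda$ agree off $\Delta$. They have the same total mass, so $\lambda$ is invariant too.

Suppose $\lambda\ne0$. By (ii) and continuity of trajectories, each pair $z$ has $P_q^{(2)}(z,U\times U)>0$ for some rational $q$. Invariance then gives $\lambda(U\times U)>0$. For $\varepsilon>0$, invariance, Fatou's lemma and (i) yield
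\[
\lambda(\dist\le\varepsilon)\ge\liminf_{n\to\infty}\int_{U\times U}P^{(2)}_{t_n}\big(z,\{\dist\le\varepsilon\}\big)\,\lambda(\dd z)\ge\PP(G)\,\lambda(U\times U).
\]
Letting $\varepsilon\downarrow0$ gives $\lambda(\Delta)>0$, a contradiction. Thus $(\pi\otimes\pi)(\Delta)=1$ a.s., so $\pi$ is a Dirac mass. Its support is invariant by (F3) and attracts every point by Theorem~\ref{thm:attraction}.
\end{proof}

\section{Weak synchronisation for McKean--Vlasov systems}\label{sec:MV}

\subsection{The lifted RDS and the frozen SDE}

We work in the setting of \cite{GGH25,GGH26}. The system \eqref{eq:MV} generates a white-noise RDS
\[
\varphi^\MV\big(t,\omega,(y,\mu)\big)=\big(Y_t^{y,\mu}(\omega),S_t\mu\big)\quad\text{on}\quad E=\RR^d\times\cP_2(\RR^d).
\]
Here $Y_t^{y,\mu}(\omega)$ is continuous in $y$, and the solution map $S_t$ of the Fokker--Planck equation is continuous. If the particle starts with law $\mu$, independently of $W$, its law at time $t$ is $S_t\mu$. The Markov semigroup of $\varphi^\MV$ is denoted by $\mathbf P_t$.

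\begin{assumption}\label{ass:conv}
There is $\mu^\infty\in\cP_2(\RR^d)$ such that $\cW_2(S_t\mu,\mu^\infty)\to0$ for every $\mu\in\cP_2(\RR^d)$.
\end{assumption}

An exponential rate is required in \cite{GGH26}; we need no rate. Since $S_t\mu^\infty=\lim_sS_tS_s\mu=\mu^\infty$, the maps $\varphi^\Fro(t,\omega,y):=Y_t^{y,\mu^\infty}(\omega)$ form a continuous white-noise RDS on $\RR^d$. It solves \eqref{eq:frozen}, and $\mu^\infty$ is invariant for its semigroup $Q_t$. Let $\mu^\Fro_\omega$ be the corresponding statistical equilibrium, given by (F3).

The continuity that we require of the lifted RDS is the following.

\begin{assumption}\label{ass:cont}
For $n\in\NN$ and $y\in\RR^d$, $Y_n^{y',\mu'}\to Y_n^{y,\mu^\infty}$ in probability as $(y',\mu')\to(y,\mu^\infty)$.
\end{assumption}

\begin{remark}
This holds whenever $\varphi^\MV$ is continuous, which in \cite{FGS17} is part of the definition of an RDS. Continuity is not listed in \cite[Theorem 4.4]{GGH26}, but it is used in Step (iii) of the proof there, where the portmanteau theorem is applied to the preimage of an open set under $\varphi^\MV$. Assumption~\ref{ass:cont} is a weaker form of that tacit hypothesis, and Lemma~\ref{lem:cont} verifies it from the coefficients.

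It cannot simply be omitted. Take $d=1$, $b(y,\mu)=-y$ and $\mu^\infty=\mathsf N_{0,1}$, with $\sigma=\sqrt2$ at $\mu=\mu^\infty$ and $\sigma=-\sqrt2$ otherwise. The frozen attractor is the point $a=\sqrt2\int_{-\infty}^0e^s\,\dd W_s$. If $\mu$ has non-zero mean, the system still converges in law, but the particle is attracted by $-a$.
\end{remark}

\subsection{The transfer principle}

Let
\[
\mathbf E_0:=\big\{(y,\mu)\in E:\ \mathbf P_t\big((y,\mu),\cdot\big)\to\mu^\infty\otimes\delta_{\mu^\infty}\text{ as }t\to\infty\big\}.
\]

\begin{theorem}[Transfer principle]\label{thm:main}
Under Assumptions~\ref{ass:conv} and~\ref{ass:cont}, the random closed set
\[
A(\omega):=\supp(\mu^\Fro_\omega)\times\{\mu^\infty\}
\]
attracts every point of $\mathbf E_0$ in probability. If $\supp(\mu^\Fro_\omega)$ is a.s.\ compact, then $A$ is a weak point attractor for $\mathbf E_0$. If it is a.s.\ a singleton, then $\varphi^\MV$ exhibits conditional weak synchronisation on $\mathbf E_0$.
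\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:attraction} to $\varphi^\MV$ and $\rho=\mu^\infty\otimes\delta_{\mu^\infty}$. On $\RR^d\times\{\mu^\infty\}$ the RDS $\varphi^\MV$ acts as $\varphi^\Fro$, so
\[
\Phi_n\rho=\big(\varphi^\Fro(n,\theta_{-n}\omega,\cdot)\mu^\infty\big)\otimes\delta_{\mu^\infty}\longrightarrow\mu^\Fro_\omega\otimes\delta_{\mu^\infty}\quad\text{a.s.}
\]
This is condition (i), and the limit has support $A(\omega)$. Condition (ii) follows from Assumption~\ref{ass:cont} and the continuity of $S_n$. Hence $A$ attracts every point of $\mathbf E_0$.

If $f$ is continuous and $\nu$ has compact support, then $\supp(f\nu)=f(\supp\nu)$. In the compact case, the identity $\varphi^\Fro(t,\omega,\cdot)\mu^\Fro_\omega=\mu^\Fro_{\theta_t\omega}$ therefore shows that $A$ is invariant. The last assertion is a special case.
\end{proof}

The next two results give checkable conditions for Assumption~\ref{ass:cont} and for membership of $\mathbf E_0$.

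\begin{lemma}\label{lem:cont}
Let Assumption~\ref{ass:conv} hold and let $(t,\mu)\mapsto S_t\mu$ be continuous. Suppose that $b$ and $\sigma$ are continuous in $\mu$, and Lipschitz in $y$ uniformly over $\cW_2$-bounded sets of $\mu$. Then Assumption~\ref{ass:cont} holds.
\end{lemma}

\begin{proof}
Let $(y_j,\mu_j)\to(y,\mu^\infty)$, and write $Y^\infty=Y^{y,\mu^\infty}$ and $c=(b,\sigma)$. The measures $S_s\mu_j$, with $s\le n$ and $j\in\NN$, lie in a compact set. On this set $c$ is uniformly Lipschitz and of uniform linear growth in $y$. It\^o's isometry and Gr\"onwall's inequality give
\[
\EE|Y_n^{y_j,\mu_j}-Y_n^\infty|^2\le C|y_j-y|^2+C\,\EE\int_0^n\big|c(Y_s^\infty,S_s\mu_j)-c(Y_s^\infty,\mu^\infty)\big|^2\,\dd s .
\]
The integrand tends to $0$ and is at most $C(1+|Y_s^\infty|^2)$, so dominated convergence applies.
\end{proof}

The following is the counterpart of \cite[Proposition 4.5]{GGH26}. Assumption~\ref{ass:cont} takes the place of the Lipschitz bound in $\mu$ imposed there, and tightness takes the place of the moment bound. We let $d_w$ be a metric for weak convergence.

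\begin{proposition}\label{prop:E0}
Let Assumptions~\ref{ass:conv} and~\ref{ass:cont} hold. Suppose that $\varphi^\Fro$ is strongly mixing and that $\sup_t d_w(Q_t^*\nu,Q_t^*\nu')\le C\,d_w(\nu,\nu')$ for all $\nu,\nu'$. If $(Y_t^{y,\mu})_{t\ge0}$ is tight, then $(y,\mu)\in\mathbf E_0$.
\end{proposition}

\begin{proof}
Fix $f\in C_b(\RR^d)$ and put $\bar f=\int f\,\dd\mu^\infty$. If $z_j\to z$ and $n_j\to\infty$, then
\[
d_w(Q^*_{n_j}\delta_{z_j},\mu^\infty)\le C\,d_w(\delta_{z_j},\delta_z)+d_w(Q^*_{n_j}\delta_z,\mu^\infty)\to0 .
\]
Thus $Q_nf\to\bar f$ locally uniformly. For fixed $n$, the two assumptions give $\EE f(Y_n^{z,S_t\mu})\to Q_nf(z)$ as $t\to\infty$, locally uniformly in $z$. By the Markov property at time $t$, for every compact $K$,
\[
\limsup_{t\to\infty}\big|\EE f(Y^{y,\mu}_{t+n})-\bar f\big|\le\sup_K|Q_nf-\bar f|+2\|f\|_\infty\sup_{t\ge0}\PP(Y^{y,\mu}_t\notin K).
\]
Letting $n\to\infty$ and then $K\uparrow\RR^d$ shows that $\Law(Y_t^{y,\mu})\to\mu^\infty$. Since $S_t\mu\to\mu^\infty$, (F2) completes the proof.
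\end{proof}

\subsection{Mixing of the two-point motion}

Let $Y^1,Y^2$ be solutions of the McKean--Vlasov SDE driven by the same $W$, each with its own law as the measure argument. Their initial pair has law $\eta\in\cP_2(\RR^{2d})$ and is independent of $W$. Let $\mu^\infty_\Delta$ be the image of $\mu^\infty$ under $y\mapsto(y,y)$. With Proposition~\ref{prop:E0}, the next statement gives the conclusion of \cite[Theorem 4.9]{GGH26}.

\begin{corollary}\label{cor:two}
Let $\mathcal M\subseteq\cP_2(\RR^d)$. Suppose that $\RR^d\times\mathcal M\subseteq\mathbf E_0$ and that conditional weak synchronisation occurs on $\RR^d\times\mathcal M$. If the marginals $\mu^1,\mu^2$ of $\eta$ lie in $\mathcal M$, then $\Law(Y_t^1,Y_t^2)\to\mu^\infty_\Delta$.
\end{corollary}

\begin{proof}
Let $a(\omega)$ be the particle coordinate of the attractor. For all $y_1,y_2$,
\[
\big(Y_t^{y_1,\mu^1},Y_t^{y_2,\mu^2}\big)(\theta_{-t}\omega)\longrightarrow\big(a(\omega),a(\omega)\big)\quad\text{in probability}.
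\]
Since $(y_1,\mu^1)\in\mathbf E_0$, the law of $a$ is $\mu^\infty$. As $\theta_{-t}$ preserves $\PP$, we get $\Law(Y_t^{y_1,\mu^1},Y_t^{y_2,\mu^2})\to\mu^\infty_\Delta$. Now integrate against $\eta(\dd y_1,\dd y_2)$.
\end{proof}

\subsection{Application: the ensemble Kalman sampler}

For a Gaussian target $\mu^\infty=\mathsf N_{\mathsf m,\mathsf C}$ with $\mathsf C\succ0$, the particle equation of the ensemble Kalman sampler is
\[
\dd Y_t=-\Sigma_t\mathsf C^{-1}(Y_t-\mathsf m)\,\dd t+\sqrt{2\Sigma_t}\,\dd W_t,\qquad\Sigma_t:=\Cov(\mu_t).
\]
Let $\cP_{2,+}$ be the set of $\mu\in\cP_2(\RR^d)$ with $\Cov(\mu)\succ0$. Because the equation is linear in the particle, the following result \cite[Theorem 4.11]{GGH26} can be checked directly.

\begin{theorem}
The ensemble Kalman sampler exhibits conditional weak synchronisation on $\RR^d\times\cP_{2,+}$, with attractor
\[
\{(a(\omega),\mathsf N_{\mathsf m,\mathsf C})\},\qquad a:=\mathsf m+\sqrt{2\mathsf C}\int_{-\infty}^0e^s\,\dd W_s .
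\]
Its two-point law converges to $\mu^\infty_\Delta$ whenever both initial marginals lie in $\cP_{2,+}$.
\end{theorem}

\begin{proof}
It\^o's formula gives the moment equation $\dot\Sigma_t=2\Sigma_t-2\Sigma_t\mathsf C^{-1}\Sigma_t$ of \cite{GHLS20}. Its solution satisfies $\Sigma_t^{-1}=(1-e^{-2t})\mathsf C^{-1}+e^{-2t}\Sigma_0^{-1}$. Hence $\Sigma_t\to\mathsf C$ and $R_t:=\Sigma_t\mathsf C^{-1}-I\to0$.

The process $Z_t:=a(\theta_t\omega)$ has law $\mu^\infty$ and solves the frozen equation $\dd Z_t=-(Z_t-\mathsf m)\,\dd t+\sqrt{2\mathsf C}\,\dd W_t$, so the stated singleton is invariant. Moreover,
\[
\dd(Y_t-Z_t)=-\big[(I+R_t)(Y_t-Z_t)+R_t(Z_t-\mathsf m)\big]\dd t+\big(\sqrt{2\Sigma_t}-\sqrt{2\mathsf C}\big)\dd W_t .
\]
For any square-integrable $Y_0$ independent of $W$, the function $u(t)=\EE|Y_t-Z_t|^2$ therefore satisfies
\[
\dot u\le(-2+3|R_t|)\,u+|R_t|\operatorname{Tr}\mathsf C+\big|\sqrt{2\Sigma_t}-\sqrt{2\mathsf C}\big|^2,
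\]
where $|\cdot|$ is the Hilbert--Schmidt norm. Thus $u(t)\to0$. Taking $Y_0$ with law $\mu$ gives $\cW_2(S_t\mu,\mu^\infty)\to0$. Taking $Y_0=y$ gives $Y_t^{y,\mu}(\theta_{-t}\omega)\to a(\omega)$ in $L^2$. So every point of $\RR^d\times\cP_{2,+}$ is attracted and lies in $\mathbf E_0$, and Corollary~\ref{cor:two} applies.
\end{proof}

\end{document}
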